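\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bL}{\overline{\Lambda}}

\title{A Linear Algebra Proof of the Identity between\\
Restricted $q$-Whittaker and Skew Schur Cauchy Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Imamura, Mucciconi and Sasamoto found that the Cauchy sums of the
$q$-Whittaker and of the skew Schur polynomials continue to match when the
first rows of the partitions are bounded. We give a short elementary proof of
their identity. The skew Schur sums are the coefficients of the characteristic
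polynomial of one operator, and a $q$-difference equation makes this operator
block triangular. Of the $q$-Whittaker polynomials we use only their
triangularity and the unrestricted Cauchy identity.
\end{abstract}

\section{Introduction}\label{s1}

\subsection{The identity and its probabilistic form}

Let $a=(a_1,\dots,a_N)$ and $b=(b_1,\dots,b_M)$. The Cauchy identity
$\sum_\lambda s_\lambda(a)s_\lambda(b)=\prod_{i,j}(1-a_ib_j)^{-1}$ for Schur
polynomials has two classical $q$-deformations. One involves the $q$-Whittaker
polynomials $P_\mu$, $Q_\mu$, that is, the Macdonald polynomials at $t=0$, and
the other involves the skew Schur polynomials:
\begin{align}
\sum_{\mu}P_\mu(a)Q_\mu(b)&=\prod_{i,j}\frac1{(a_ib_j;q)_\infty},
\label{cauchy}\\
\sum_{\rho\subset\lambda}q^{|\rho|}s_{\lambda/\rho}(a)s_{\lambda/\rho}(b)
&=\frac1{(q;q)_\infty}\prod_{i,j}\frac1{(a_ib_j;q)_\infty}.
\label{skewcauchy}
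\end{align}
See \cite[VI.(4.13) and I.5, Example 28]{Mac}, and Appendix~\ref{app} for
notation. Thus the second sum is the first one multiplied by
$\sum_\nu q^{|\nu|}$. Imamura, Mucciconi and Sasamoto refined this relation
as follows.

\begin{Theorem}[{\cite[Theorem 1.1]{IMS24}}]\label{t1}
For every integer $n\ge0$,
\begin{equation}\label{main}
\sum_{\substack{\mu,\nu\\ \mu_1+\nu_1\le n}}q^{|\nu|}P_\mu(a)Q_\mu(b)
=\sum_{\substack{\rho\subset\lambda\\ \lambda_1\le n}}
q^{|\rho|}s_{\lambda/\rho}(a)s_{\lambda/\rho}(b).
\end{equation}
\end{Theorem}

The aim of this note is to prove Theorem~\ref{t1} by linear algebra with finite
matrices. Throughout, $R_n$ denotes the right-hand side of \eqref{main}.

\begin{Remark}\label{r1}
We treat $a$, $b$, $q$ as indeterminates, and nothing is lost by doing so. By
the Jacobi--Trudi formula \eqref{JT}, each $\rho$ contributes to $R_n$ at most
$(N+1)^n$ nonzero terms, and each term is $q^{|\rho|}$ times a polynomial from
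a fixed finite list. So $R_n$ is a polynomial in $a$, $b$ whose coefficients
are power series in $q$ converging for $|q|<1$. The same is true of the
left-hand side, by \eqref{box}. The formal identity therefore gives
\eqref{main} for all complex $a_i$, $b_j$ and $|q|<1$. As $N$ and $M$ are
arbitrary, it also gives \eqref{main} as an identity of symmetric functions.
\end{Remark}

To state the probabilistic form, take $0<q<1$ and $a_i,b_j>0$ with $a_ib_j<1$.
After normalization, the terms of \eqref{cauchy} define a law on $\mu$, the
\emph{$q$-Whittaker measure}. The terms of \eqref{skewcauchy}, summed over
$\rho$, define a law on $\lambda$, the \emph{periodic Schur measure}. Fix
$t>0$, and let $\chi\in\Z_{\ge0}$ and $S\in\Z$ be independent of each other and
of the partitions, with
\[
\PP(\chi=m)=\frac{q^m(q;q)_\infty}{(q;q)_m},\qquad
\PP(S=\ell)=\frac{t^\ell q^{\ell^2/2}}{(q;q)_\infty\,\theta(-tq^{1/2})}.
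\]

\begin{Theorem}[{\cite[Theorem 1.3]{IMS24}}]\label{t2}
Let $\mu$ and $\lambda$ follow the $q$-Whittaker and the periodic Schur measure.
Then, for every integer $n$,
\[
{\rm(a)}\ \ \PP(\mu_1+\chi\le n)=\PP(\lambda_1\le n),\qquad
{\rm(b)}\ \ \EE\bigg[\frac1{(-tq^{1/2+n-\mu_1};q)_\infty}\bigg]
=\PP(\lambda_1+S\le n).
\]
\end{Theorem}

Our method is to expand $R_n$ in the basis $Q_\mu(b)$. The series
$\sum_n q^{\binom n2}R_nu^n$ is a determinant. Modulo an ideal which does not
affect the coefficient of $Q_\mu(b)$, this determinant is
$(-uq^{\mu_1};q)_\infty$ times a polynomial in $u$ of degree at most $\mu_1$.
On the other hand, $Q_\mu(b)$ cannot occur in $R_n$ for $n<\mu_1$. Hence only
the top coefficient of the polynomial matters, and this coefficient turns out
to be the Cauchy product \eqref{cauchy}, up to a power of $q$.

\subsection{Background and earlier proofs}

The $q$-Whittaker measure of Borodin and Corwin \cite{BC} governs several
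solvable models in the KPZ class. Borodin's periodic Schur measure \cite{B07}
describes free fermions at positive temperature \cite{BB}. Theorem~\ref{t2}
allows one to study the former through the latter; see \cite{IMS22}.

The proof in \cite{IMS24} starts from Fredholm determinant formulas for the two
sides of Theorem~\ref{t2}\,(b) and moves a contour across infinitely many
poles. Section~4 of that paper contains a second derivation, which arose from
discussions with Borodin and Barraquand. It combines Borodin's matching of
Hall--Littlewood and Schur expectations \cite{B18} with the correlation kernels
of the Schur and periodic Schur measures. A bijective proof, built on the skew
RSK dynamics and affine crystals, was given in \cite{IMS23}; see \cite{IMSS}
for a recent counterpart with column insertion. He and Wheeler \cite{HW23} gave
two more proofs, one by contour integrals of Hall--Littlewood polynomials and
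one by colored vertex models, and they treated free boundaries in \cite{HW25}.
Their contour integral proof is the simplest earlier one known to us.

Several of our tools are borrowed. Proposition~\ref{pdet} is a $q$-weighted
version of Gessel's Cauchy--Binet argument \cite{Ges}, and it is a form of the
free fermion description of the periodic Schur measure in \cite{B07,BB}.
Identifying a Macdonald polynomial through two opposite triangularity
properties, as in Lemma~\ref{lcoef}, is a standard device, used for example in
\cite{HHL}. The quotient ring of Section~\ref{s3} is an algebraic substitute
for specializing $Q_\mu$ to a Hall--Littlewood polynomial in finitely many
variables, and this passage between the two families also occurs in
\cite[Section 4]{IMS24} and \cite{HW23}. What we add is the factorization in
Lemma~\ref{lkey} and the observation that its top coefficient alone determines
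the identity.

\subsection{Outline}

Section~\ref{s2} prepares the two sides of \eqref{main} and deduces
Theorem~\ref{t2} from Theorem~\ref{t1}. Section~\ref{s3} proves
Theorem~\ref{t1}. Section~\ref{s4} compares the argument with that of He and
Wheeler. The textbook facts that we quote are listed in Appendix~\ref{app}.

\section{$q$-Whittaker coefficients and a determinant for the skew Schur sums}
\label{s2}

Let $\Lambda$ be the ring of symmetric polynomials in $b$ with coefficients in
$\Z[[q]][a]$. We have $R_n\in\Lambda$ by Remark~\ref{r1}. Define
$g_r\in\Lambda$ by
\[
G(w)=\sum_{r\ge0}g_rw^r=\prod_{j=1}^M\frac1{(b_jw;q)_\infty}.
\]
Then $g_0=1$, the right-hand side of \eqref{cauchy} is $\prod_iG(a_i)$, and
\begin{equation}\label{qdiff}
G(qw)=G(w)\prod_{j=1}^M(1-b_jw).
\end{equation}

\subsection{Coefficients in the $q$-Whittaker basis}

By the triangularity \eqref{tri}, the $Q_\mu(b)$ with $\ell(\mu)\le M$ form a
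basis of $\Lambda$ over $\Z[[q]][a]$. We write $[Q_\mu]F$ for the coefficient
of $Q_\mu(b)$ in $F$. On power series in variables other than $b$, we apply
$[Q_\mu]$ term by term.

\begin{Lemma}\label{lcoef}
Let $\ell(\mu)\le M$ and $k=\mu_1$.
\begin{itemize}\itemsep=0pt
\item[\rm(i)] $[Q_\mu]R_n=0$ for $n<k$.
\item[\rm(ii)] $[Q_\mu]$ vanishes on the ideal of $\Lambda$ generated by
$g_{k+1},g_{k+2},\dots$.
\item[\rm(iii)] $[Q_\mu]\prod_{i=1}^N(g_0+g_1a_i+\dots+g_ka_i^k)=P_\mu(a)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) By \eqref{JT}, $R_n$ has degree at most $n$ in each $b_j$, so it is a
combination of the $m_\nu(b)$ with $\nu_1\le n$. By \eqref{tri}, it is then a
combination of the $Q_\nu(b)$ with $\nu_1\le n$.

(ii) Take new variables $x=(x_1,\dots,x_M)$. By \eqref{cauchy},
\[
G(w)\sum_{\nu}P_\nu(x)Q_\nu(b)=\sum_{\nu}P_\nu(w,x)Q_\nu(b),
\]
where $\ell(\nu)\le M$ in both sums. Applying $[Q_\mu]$ gives
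$\sum_{r,\nu}w^rP_\nu(x)\,[Q_\mu](g_rQ_\nu)=P_\mu(w,x)$. By \eqref{tri}, the
right-hand side has degree $k$ in $w$, and the $P_\nu(x)$ are homogeneous and
linearly independent. Hence $[Q_\mu](g_rQ_\nu)=0$ for all $r>k$ and all $\nu$.

(iii) By (ii) the product may be replaced by $\prod_iG(a_i)$, and then the
claim is \eqref{cauchy}.
\end{proof}

\subsection{Determinant formula for the skew Schur sums}

Define two $\Lambda$-linear operators on the polynomial ring $\Lambda[z]$:
\begin{itemize}\itemsep=0pt
\item $A$ multiplies by $\prod_i(1+a_iz)$;
\item $B$ multiplies by $\prod_j(1+b_j/z)$, discards the negative powers of
$z$, and then replaces $z$ by $qz$.
\end{itemize}
Their matrices in the basis $1,z,z^2,\dots$ are
\begin{equation}\label{AB}
A_{ij}=e_{i-j}(a),\qquad B_{ji}=q^je_{i-j}(b),\qquad i,j\ge0.
\end{equation}
To keep all determinants finite we work modulo a power of $q$. Let $\bL$ be a
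quotient ring of $\Lambda$ in which $q^L=0$, and let $V\subset\bL[z]$ consist
of the polynomials of degree less than $L$. The rows $j\ge L$ of $B$ vanish
over $\bL$, so $BA$ maps $V$ into itself.

\begin{Proposition}\label{pdet}
In $\bL[u]$ we have
$\displaystyle\det(1+uBA)_V=\sum_{n\ge0}q^{\binom n2}R_nu^n$.
\end{Proposition}

\begin{proof}
The coefficient of $u^n$ on the left is the sum of the principal $n\times n$
minors of $BA$ on $V$. By the Cauchy--Binet formula it equals
$\sum_{I,J}\det B_{J,I}\det A_{I,J}$. Here $I$ and $J$ may run over all
$n$-element subsets of $\Z_{\ge0}$, because the rows $j\ge L$ of $B$ vanish.
Such subsets correspond bijectively to partitions $\lambda$, $\rho$ with
$\lambda_1,\rho_1\le n$, through
\[
I=\{\lambda'_r+n-r\}_{r=1}^n,\qquad J=\{\rho'_r+n-r\}_{r=1}^n .
\]
The elements of $J$ add up to $|\rho|+\binom n2$. So \eqref{AB} and \eqref{JT}
give $\det A_{I,J}=s_{\lambda/\rho}(a)$ and
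$\det B_{J,I}=q^{|\rho|+\binom n2}s_{\lambda/\rho}(b)$.
\end{proof}

\subsection{From Theorem \ref{t1} to Theorem \ref{t2}}

This subsection is not needed for Theorem~\ref{t1}. It repeats, for
completeness, the reduction made in \cite[Sections 1.1 and 2.3]{IMS24}.

By \eqref{box}, $\chi$ has the law of $\nu_1$ when $\nu$ has weight
proportional to $q^{|\nu|}$, and $\PP(\chi\le m)=(q;q)_\infty/(q;q)_m$ for
$m\ge0$. Dividing \eqref{main} by its limit as $n\to\infty$ therefore gives (a)
for $n\ge0$. For $n<0$ both sides of (a) vanish. Next, for $n\in\Z$, Euler's
formula \eqref{euler} and the relation
$\theta(-tq^{1/2})=t^nq^{n^2/2}\theta(-tq^{1/2+n})$ yield
\[
\PP(\chi+S\le n)
=\sum_{m\ge0}\frac{t^{n-m}q^{(n-m)^2/2}}{\theta(-tq^{1/2})\,(q;q)_m}
=\frac{(-q^{1/2-n}/t;q)_\infty}{\theta(-tq^{1/2+n})}
=\frac1{(-tq^{1/2+n};q)_\infty},
\]
a formula due to Betea and Bouttier \cite{BB}. Hence the expectation in (b) is
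$\PP(\mu_1+\chi+S\le n)$, and (b) follows from (a).

\section{Factorization of the determinant by an invariant ideal}\label{s3}

\subsection{The main theorem as a generating function identity}

\begin{Theorem}\label{t3}
Let $\ell(\mu)\le M$ and $k=\mu_1$. Then
\begin{equation}\label{gf}
\sum_{n\ge0}q^{\binom n2}u^n\,[Q_\mu]R_n
=q^{\binom k2}u^k(-uq^k;q)_\infty\,P_\mu(a).
\end{equation}
\end{Theorem}

This is a restatement of Theorem~\ref{t1}. Indeed, by \eqref{euler} the
coefficient of $u^n$ on the right is $q^{\binom n2}P_\mu(a)/(q;q)_{n-k}$ for
$n\ge k$, and zero for $n<k$. So \eqref{gf}, taken for all $\mu$, says that
\[
R_n=\sum_{\mu_1\le n}\frac{P_\mu(a)Q_\mu(b)}{(q;q)_{n-\mu_1}},
\]
and by \eqref{box} this sum is the left-hand side of \eqref{main}.

Fix integers $L>k\ge0$, and from now on take
\[
\bL=\Lambda\big/\big(q^L,\,g_{k+1},\,g_{k+2},\,\dots\big).
\]
Over this ring $G(w)=g_0+g_1w+\dots+g_kw^k$ is a polynomial.

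\begin{Lemma}\label{lkey}
There are $d_0,\dots,d_k\in\bL$ such that
\[
\det(1+uBA)_V=(-uq^k;q)_\infty\,\big(d_0+d_1u+\dots+d_ku^k\big),
\qquad d_k=q^{\binom k2}\prod_{i=1}^NG(a_i).
\]
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{t3}]
By Lemma~\ref{lcoef}\,(ii), $[Q_\mu]$ is well defined on $\bL$, with values
taken modulo $q^L$. Applying it to Proposition~\ref{pdet} and Lemma~\ref{lkey},
we get
\[
\sum_{n\ge0}q^{\binom n2}u^n\,[Q_\mu]R_n
\equiv(-uq^k;q)_\infty\sum_{j=0}^ku^j\,[Q_\mu]d_j \pmod{q^L}.
\]
The left-hand side is divisible by $u^k$, by Lemma~\ref{lcoef}\,(i). Since
$(-uq^k;q)_\infty$ has constant term $1$, the terms with $j<k$ on the right
must vanish. By Lemma~\ref{lcoef}\,(iii), the remaining term is
$q^{\binom k2}u^kP_\mu(a)$. Thus \eqref{gf} holds modulo $q^L$, and $L$ is
arbitrarily large.
\end{proof}

\subsection{Proof of Lemma \ref{lkey}}

Consider the monic polynomial $p(z)=z^kG(-1/z)\in\bL[z]$, of degree $k$.
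Equation \eqref{qdiff} at $w=-1/z$ gives
\[
p(z)\prod_{j=1}^M(1+b_j/z)=z^kG(-q/z).
\]
The right-hand side contains no negative power of $z$, and replacing $z$ by
$qz$ turns it into $q^kp(z)$. Consequently
\begin{equation}\label{inv}
B(ph)=q^k\,p(z)\,h(qz)\qquad\text{for all } h\in\bL[z].
\end{equation}
So the ideal $(p)$ is invariant under $B$, as it obviously is under $A$. It
follows that $BA$ is block triangular in the basis
\[
1,\ z,\ \dots,\ z^{k-1},\qquad p,\ pz,\ \dots,\ pz^{L-k-1}
\]
of $V$. We compute the contributions of the two diagonal blocks.

On the multiples of $p$, equation \eqref{inv} gives
$BA(pz^j)=q^{k+j}pz^j\prod_i(1+qa_iz)$. This block is triangular with diagonal
entries $q^k,\dots,q^{L-1}$. As $q^L=0$, it contributes the factor
$(-uq^k;q)_\infty$.

The other block is $\bar B\bar A$, where $\bar A$ and $\bar B$ are the
$k\times k$ matrices of $A$ and $B$ on $\bL[z]/(p)$ in the basis
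$1,\dots,z^{k-1}$. It contributes a polynomial $d_0+\dots+d_ku^k$ with
$d_k=\det\bar B\,\det\bar A$. By \eqref{AB}, $\bar B$ is triangular with
diagonal entries $1,q,\dots,q^{k-1}$, so $\det\bar B=q^{\binom k2}$. Finally,
$\bar A=\prod_i(1+a_iZ)$, where $Z$ is multiplication by $z$ on $\bL[z]/(p)$.
The characteristic polynomial of the companion matrix $Z$ is $p$, which is the
same as saying that $\det(1+wZ)=G(w)$. Hence $\det\bar A=\prod_iG(a_i)$.
\qed

\medskip
This completes the proof of Theorems~\ref{t3}, \ref{t1} and \ref{t2}.

\section{Comparison with the proof of He and Wheeler}\label{s4}

In the case relevant here, the argument of \cite[Section 3]{HW23} identifies
each side of \eqref{main} with an integral over the $n$-dimensional torus,
namely the constant term of
\[
\frac1{n!\,(1-q)^n}\prod_{r\ne s}\frac{1-z_r/z_s}{1-qz_r/z_s}\,
\prod_{r=1}^n\Bigg(\prod_{i=1}^N(1+a_i/z_r)\prod_{j=1}^M(1+b_jz_r)\Bigg).
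\]
On the $q$-Whittaker side this rests on three substantial results: Macdonald's
duality theorem, which converts $q$-Whittaker functions into Hall--Littlewood
functions; the orthogonality of Hall--Littlewood polynomials on the torus; and
the evaluation of their norms, which is the source of the factor
$1/(q;q)_{n-\mu_1}$. These are combined with Cauchy identities, the branching
rule and a complementation formula for skew $q$-Whittaker polynomials.

The present proof needs no duality theorem, torus scalar product, norm
evaluation or complementation formula. It uses no second family of polynomials
and no difference operator of Macdonald, and it does not assume
\eqref{skewcauchy}. Its inputs on the $q$-Whittaker side, \eqref{tri} and
\eqref{cauchy}, amount to the definition of $P_\mu$ and its dual basis. The
factor $1/(q;q)_{n-\mu_1}$ now comes from the eigenvalues
$q^{\mu_1},q^{\mu_1+1},\dots$ of a triangular matrix.

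The earlier methods do give further information. He and Wheeler prove a
two-parameter symmetry of the periodic $q$-Whittaker measure, and \cite{IMS23}
provides a bijection. We do not recover either of these.

\appendix
\section{Notation and formulas}\label{app}

\subsection{Partitions and symmetric polynomials}

For a partition $\lambda$ we write $|\lambda|$ for its size, $\ell(\lambda)$
for its length and $\lambda'$ for its conjugate. The monomial and elementary
symmetric polynomials are $m_\lambda$ and $e_r$, with $e_r=0$ for $r<0$. For
$\lambda_1,\rho_1\le n$, the dual Jacobi--Trudi formula \cite[I.(5.5)]{Mac}
reads
\begin{equation}\label{JT}
s_{\lambda/\rho}=\det\big(e_{\lambda'_r-\rho'_s-r+s}\big)_{r,s=1}^n,
\end{equation}
both sides being zero unless $\rho\subset\lambda$.

The $q$-Whittaker polynomials are homogeneous and triangular:
\begin{equation}\label{tri}
P_\mu=m_\mu+\sum_{\nu<\mu}c_{\mu\nu}m_\nu,\quad c_{\mu\nu}\in\Z[q],
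\qquad
Q_\mu=\frac{P_\mu}{\prod_{j\ge1}(q;q)_{\mu_j-\mu_{j+1}}};
\end{equation}
see \cite[VI.(4.7), (6.19) and (7.13$'$)]{Mac} at $t=0$. Here $<$ is the
dominance order, so $\nu<\mu$ implies $\nu_1\le\mu_1$ and
$\ell(\nu)\ge\ell(\mu)$. In particular $P_\mu$ vanishes in fewer than
$\ell(\mu)$ variables. All that we use about the ratio $Q_\mu/P_\mu$ is that it
is a unit of $\Z[[q]]$.

\subsection{$q$-Series}

We put $(x;q)_m=\prod_{j=0}^{m-1}(1-xq^j)$ for $0\le m\le\infty$, and
$\theta(x)=(x;q)_\infty(q/x;q)_\infty$, so that $\theta(x)=-x\,\theta(qx)$.
Euler's formulas (see \cite[Chapters 10 and 11]{AAR}) are
\begin{align}
(-x;q)_\infty&=\sum_{m\ge0}\frac{q^{\binom m2}x^m}{(q;q)_m},\label{euler}\\
\sum_{\nu_1\le m}q^{|\nu|}&=\frac1{(q;q)_m}.\label{box}
\end{align}

\end{document}
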